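\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\operatorname{Ind}_{Rad}}
\newcommand{\PH}{\operatorname{Ind}_{PH}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{The radial index of a 1-form as the degree of one vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutertre expressed the radial index of a $1$-form on an orthant, on a real
hypersurface singularity and its two sides, and on a semi-analytic curve in terms
of Poincar\'e-Hopf indices of vector fields on $\R^n$. We give short proofs of
these formulas. For orthants and hypersurfaces, the radial index is the degree of
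one explicit continuous vector field, and the formulas follow from an identity for
the sign of the minimum of two numbers.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e-Hopf index has several extensions to singular spaces. One of them,
the radial index, originates in the work of M.-H.~Schwartz [Sc]. Ebeling and
Gusein-Zade [EG1] defined it for a $1$-form $\Omega$ with an isolated zero on a
real analytic set $X$, and the definition applies to closed subanalytic sets as
well (see [Du] and the survey [EG2]). We denote this index by $\Rad(\Omega,0,X)$.

Its definition requires a deformation of $\Omega$, so one would like formulas that
involve only $\Omega$ and the equations of $X$. Arnol'd [Ar] had given such a
formula for his index on a manifold with boundary. In [Du], Dutertre obtains three
families of formulas, which are the main results of that paper: for orthants
(Theorem 5.4), for the sets $\{f=0\}$, $\{f\ge0\}$ and $\{f\le0\}$ (Theorems 7.2,
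7.6, 7.10 and 7.14), and for curves (Theorems 8.5 and 8.7). His proofs, the only
ones we know of, go through a Poincar\'e-Hopf theorem for manifolds with corners,
computations of Jacobians on nearby smooth fibres, Khimshiashvili's formula [Kh]
and a variant of it, and degree formulas for numbers of half-branches [Sz].

We prove all three families, under the same hypotheses, without these tools. No
Euler characteristic and no nearby fibre appears. Besides the definition of the
radial index, we use only elementary degree theory, the curve selection lemma and
the decomposition of an analytic curve into half-branches. The idea is to allow
vector fields that are merely continuous. On the half-space $\{x_1\ge0\}$, for
instance, the radial index of $\sum a_i\,dx_i$ is the degree of
$$\big(\min(x_1,a_1),a_2,\ldots,a_n\big),$$
as one reads off from the definition. Now a degree depends linearly on the sign of
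any one component, and
$$2\sign\min(u,v)=\sign u+\sign v+\sign(uv)-1 \qquad (uv\neq0).$$
So the minimum can be traded for the three smooth functions $x_1$, $a_1$ and
$x_1a_1$.

Several ingredients are borrowed. The mapping with components $\min(x_i,a_i)$ and
its degree are standard in complementarity theory (see [Go], [FP]), and a related
Poincar\'e-Hopf theorem for regions defined by inequalities is proved in [SOA].
The field that we attach to $\{f=0\}$ is a form of Schwartz's radial extension.
Lemma 2.1 is Kronecker's classical way of counting a degree; applied to curves it
gives Szafraniec's formula [Sz]. Our contribution is to identify the radial index
with these degrees (Propositions 4.1 and 6.2) and to derive the formulas of [Du]
from them.

The paper is organized as follows. Section 2 contains two lemmas on degrees and
Section 3 recalls the radial index. Orthants are treated in Section 4. In Section
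5 we reprove Theorem 6.7 of [Du], which describes the effect of a change of frame
on a degree. We use it in Section 6 for hypersurfaces, where we also correct a
misprinted sign in Theorem 7.14 of [Du]. Section 7 deals with curves. Theorem
numbers from [Du] refer to its arXiv version.

Throughout, $B$ is the closed ball of small radius $r$ centered at $0\in\R^n$ and
$S$ is its boundary. Vector fields and $1$-forms need only be continuous, and a
vector field is written as the list of its components. If $H$ does not vanish on
$S$, then $\deg H$ is the degree of $H/|H|:S\to S^{n-1}$; for $n=1$ this means
$\frac12(\sign H(r)-\sign H(-r))$. We say that $H$ has an isolated zero at $0$ if
it has no zero in a punctured neighborhood of $0$, whether or not $H(0)=0$. In
that case $\deg H=\PH(H,0,\R^n)$ for $r$ small, and we state all results with the
shorter notation. For the basic properties of the degree we refer to [Mi1]. In
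particular, multiplying a component by a positive function preserves the degree,
and multiplying it by $-1$ changes the sign.

\section{Degrees and signs}

\begin{lemma}
Let $G=(G_1,\ldots,G_{n-1})$ be smooth near $S$, and let $0$ be a regular value of
$G_{|S}$. For $p$ in the finite set $Z=S\cap G^{-1}(0)$, put
$$\sigma(p)=\sign\det\big(p,\nabla G_1(p),\ldots,\nabla G_{n-1}(p)\big).$$
If $u$ is a continuous function on $S$ with no zero on $Z$, then
$$\deg(u,G)=\frac12\sum_{p\in Z}\sigma(p)\sign u(p).$$
\end{lemma}
\begin{proof}
For $n=1$ this is the definition. Let $n\ge2$ and $e_1=(1,0,\ldots,0)$. The points
of $Z$ where $u>0$ (resp.\ $u<0$) are the preimages of $e_1$ (resp.\ $-e_1$) under
$(u,G)/|(u,G)|$. The Jacobian of $G_{|S}$ at $p$ has sign $\sigma(p)$, and the
last $n-1$ coordinates form a positive chart of $S^{n-1}$ at $e_1$ and a negative
one at $-e_1$. So the local degree at $p$ is $\sigma(p)\sign u(p)$. Compute the
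degree over $e_1$ and over $-e_1$, and take the mean.
\end{proof}

We write $m_1(u,v)=\min(u,v)$ and $m_{-1}(u,v)=\max(u,v)$. For $s=\pm1$,
\begin{equation}\label{zero}
m_s(u,v)=0\iff su\ge0,\ sv\ge0\ \hbox{ and }\ uv=0.
\end{equation}

\begin{lemma}
Let $u,v:S\to\R$ and $G:S\to\R^{n-1}$ be continuous, and assume that $(uv,G)$ does
not vanish. Then, for $s=\pm1$,
$$\deg\big(m_s(u,v),G\big)=\frac12\big[\deg(u,G)+\deg(v,G)+s\deg(uv,G)\big].$$
The same holds when the distinguished component is not the first one.
\end{lemma}
\begin{proof}
None of the four fields vanishes on $S$, so a small perturbation of $G$ preserves
the hypothesis and the four degrees. By Sard's theorem we may thus assume that $G$
is as in Lemma 2.1. On $Z$ we have $uv\ne0$, and inspection of the possible signs
gives
$$2\sign m_s(u,v)=\sign u+\sign v+s\sign(uv)-s.$$
Multiply by $\sigma(p)$, sum over $Z$ and apply Lemma 2.1. The constant term
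contributes a multiple of $\deg(1,G)$, which is $0$ because $(1,G)$ never points
in the direction $-e_1$. Finally, a permutation of the components multiplies all
four degrees by the same sign.
\end{proof}

\section{The radial index}

Each set $X$ studied below has a Whitney stratification in which $\{0\}$ is a
stratum and which is very simple away from $0$. At each point $Q\ne0$ of $X$ we
shall fix analytic coordinates $(y,z)$ such that the stratum of $Q$ is $\{y=0\}$
and every nearby stratum is defined by conditions on the signs of the $y_i$. On an
open stratum of $\R^n$ there are no coordinates $y$.

A zero of a $1$-form on $X$ is a point at which its restriction to the
corresponding stratum vanishes. Let $\Omega$ have an isolated zero at $0$ on $X$.
Take $r$ so small that neither $\Omega$ nor $\sum x_i\,dx_i$ has a zero on
$X\cap B\setminus\{0\}$. Choose a $1$-form $\tilde\Omega$ on $B$ such that:
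\begin{itemize}
\item[(a)] $\tilde\Omega=\Omega$ near $S$;
\item[(b)] $\tilde\Omega=\sum x_i\,dx_i$ near $0$;
\item[(c)] $\tilde\Omega$ has finitely many zeros $Q$ on $X\cap B\setminus\{0\}$,
and near each of them
$$\tilde\Omega=\sum y_i\,dy_i+\sum b_j(z)\,dz_j .$$
\end{itemize}

\begin{definition}[{[EG1, Section 1]}]
The radial index is
$$\Rad(\Omega,0,X)=1+\sum_Q\PH(\tilde\Omega,Q,\Sigma_Q),$$
where $Q$ runs over the zeros in (c), and the term at $Q$ is the Poincar\'e-Hopf
index of the restriction of $\tilde\Omega$ to the stratum $\Sigma_Q$ of $Q$.
\end{definition}

In [EG1] and [Du], any radial forms may be used in place of $\sum x_i\,dx_i$ and
$\sum y_i\,dy_i$. The index is independent of these choices and of the
stratification ([EG1, Section 1], [EG2, Section 2.1]).

For completeness we recall why $\tilde\Omega$ exists. Obtain (a) and (b) with a
cut-off function, and then treat the strata other than $\{0\}$ by increasing
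dimension. The set of zeros on $X\cap B\setminus\{0\}$ is closed, because the
fields $\partial/\partial z_j$ are tangent to all nearby strata. A zero of the
type (c) is isolated in this set, because the form is positive, off $\{y=0\}$, on
the field $\sum y_i\,\partial/\partial y_i$, which is also tangent to the strata.
Hence the zeros on the next stratum $\Sigma$ form a compact subset of $\Sigma$,
disjoint from $S$. A perturbation supported near this subset makes them finite in
number. Near each of them, use a cut-off function to replace the form by the model
(c), with $\sum b_j\,dz_j$ its restriction to $\Sigma$. This leaves the restriction
to $\Sigma$ unchanged, and the strata already treated are not touched.

We denote by $V$ and $\tilde V$ the vector fields dual to $\Omega$ and
$\tilde\Omega$ for the euclidean metric.

\begin{lemma}
Let $\tilde N$ be a vector field on $B\setminus\{0\}$. Assume that it vanishes only
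at the points $Q$ of {\rm(c)}, that it equals $\tilde V$ near each of them, and that
$\tilde N(x)$ is not a negative multiple of $x$ for $x$ near $0$. Then
$\Rad(\Omega,0,X)=\deg\tilde N$.
\end{lemma}
\begin{proof}
The degree of $\tilde N$ on a very small sphere is $1$, by the linear homotopy to
the identity. Its index at $Q$ is that of $\tilde\Omega$ on $\R^n$. In the chart
$(y,z)$ this is the index of $(y,b(z))$, which equals the index of $b$, namely
$\PH(\tilde\Omega,Q,\Sigma_Q)$. The sum of these contributions is the degree on
$S$.
\end{proof}

\section{The radial index on an orthant}

Let $\Omega=a_1dx_1+\cdots+a_ndx_n$, let $1\le k\le n$ and let
$\epsilon\in\{0,1\}^k$. Put $s_i=(-1)^{\epsilon_i}$ and
$$\R^n(\epsilon)=\{s_1x_1\ge0,\ldots,s_kx_k\ge0\}.$$
We stratify this set by $\{0\}$ and its open faces with $0$ removed. At a point
$Q$, the coordinates $y$ are those among $x_1,\ldots,x_k$ that vanish at $Q$, and
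the $z$ are all the others. Let
$$N=\big(m_{s_1}(x_1,a_1),\ldots,m_{s_k}(x_k,a_k),a_{k+1},\ldots,a_n\big).$$

\begin{proposition}
If $\Omega$ has an isolated zero at $0$ on $\R^n(\epsilon)$, then $N$ has an
isolated zero at $0$ and $\Rad(\Omega,0,\R^n(\epsilon))=\deg N$.
\end{proposition}
\begin{proof}
By \eqref{zero}, a zero of $N$ lies in $\R^n(\epsilon)$ and is a zero of $\Omega$
on its face. The same is true of the field $\tilde N$ built from
$\tilde\Omega=\sum\tilde a_i\,dx_i$. Let $Q$ be as in (c) and let $i\le k$. If
$x_i(Q)=0$, then $\tilde a_i=x_i$ near $Q$. Otherwise
$s_ix_i(Q)>0=\tilde a_i(Q)$. In both cases $m_{s_i}(x_i,\tilde a_i)=\tilde a_i$
near $Q$, so that $\tilde N=\tilde V$ there. Moreover $\tilde N(x)=x$ near $0$ and
$\tilde N=N$ on $S$. Lemma 3.2 applies.
\end{proof}

In [Du] the index is declared to be $0$ when $a_j(0)\ne0$ for some $j>k$. This
agrees with the proposition, since then $N(0)\ne0$.

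Let $A=\{(0,1),(1,0),(1,1)\}$. For
$\underline\alpha=((\alpha_1,\beta_1),\ldots,(\alpha_k,\beta_k))\in A^k$, set
$$V(\underline\alpha)=\big(x_1^{\alpha_1}a_1^{\beta_1},\ldots,
x_k^{\alpha_k}a_k^{\beta_k},a_{k+1},\ldots,a_n\big).$$

\begin{theorem}[{[Du, Theorem 5.4]}]
Suppose that the field $(x_1a_1,\ldots,x_ka_k,a_{k+1},\ldots,a_n)$ has an isolated
zero at $0$. Then, for all $\epsilon\in\{0,1\}^k$,
$$\Rad(\Omega,0,\R^n(\epsilon))=\frac{(-1)^{\sum\epsilon_i}}{2^k}
\sum_{\underline\alpha\in A^k}(-1)^{\sum\epsilon_i(\alpha_i+\beta_i)}
\deg V(\underline\alpha).$$
\end{theorem}
\begin{proof}
A zero of $\Omega$ on a face is a zero of the field in the hypothesis, so
Proposition 4.1 applies. Apply Lemma 2.2 to each of the first $k$ components of $N$
in turn. This is allowed: if one of $x_i$, $a_i$, $x_ia_i$, $m_{s_i}(x_i,a_i)$
vanishes then $x_ia_i$ does, so no field met along the way vanishes on $S$. The
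$i$-th step replaces $m_{s_i}(x_i,a_i)$ by $x_i$, $a_i$ and $x_ia_i$, with weights
$\frac12$, $\frac12$ and $\frac12s_i$. In each case the weight is
$\frac12(-1)^{\epsilon_i(1+\alpha_i+\beta_i)}$.
\end{proof}

\noindent{\bf Example.} Take $\Omega=(x_1^2+x_1x_2)dx_1-(2x_1x_2+x_2^2)dx_2$ on
$\{x_1\ge0,\ x_2\ge0\}$. If both components of $N$ were positive at some point,
then $x_1$, $x_2$ and $a_2$ would all be positive there, which is impossible. So
the radial index is $0$. In [Du] this value is obtained from nine degrees, with the
help of a computer.

\section{Condition $(P')$ and changes of frame}

Let $U$ be a vector field with an isolated zero at $0$. Following [Du], we say that
$U$ satisfies Condition $(P')$ if there are vector fields $V_2,\ldots,V_n$,
orthogonal to $U$, such that $(U,V_2,\ldots,V_n)$ is a positively oriented basis at
every point of $B\setminus\{0\}$. For gradients, this condition is due to Fukui and
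Khovanskii [FK]. Let $E(x)$ be the matrix with rows $U(x),V_2(x),\ldots,V_n(x)$.
For any vector field $H$,
$$EH=\big(\langle U,H\rangle,\langle V_2,H\rangle,\ldots,\langle V_n,H\rangle\big)$$
has the same zeros as $H$ in $B\setminus\{0\}$.

\begin{theorem}[{[Du, Theorem 6.7]}]
If $H$ does not vanish on $S$, then
$$\deg H=\deg U+\deg(EH).$$
Moreover $\deg U=0$ when $n$ is odd, so that
$\deg(EH)=\deg H+(-1)^{n-1}\deg U$ for all $n$.
\end{theorem}
\begin{proof}
Join $U_{|S}$ to $H_{|S}$ by a generic homotopy $H_t$. It has finitely many zeros
in the $n$-manifold $S\times(0,1)$, and $\deg H-\deg U$ is the sum of their local
degrees. Since $\det E>0$, the homotopy $EH_t$ has the same zeros with the same
local degrees. Hence $\deg H-\deg U=\deg(EH)-\deg(EU)$, and
$EU=(|U|^2,0,\ldots,0)$ has degree $0$. Taking $H=-U$ gives
$(-1)^n\deg U=\deg U$.
\end{proof}

\section{Hypersurfaces with an isolated singularity}

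Let $f:(\R^n,0)\to(\R,0)$ be analytic, with an isolated critical point at $0$. Put
$$X_0=\{f=0\},\qquad X_1=\{f\ge0\},\qquad X_{-1}=\{f\le0\}.$$
Away from $0$, we stratify by the sign of $f$. At a point of $X_0\setminus\{0\}$
we take $y=f$, and for $z$ we take analytic coordinates of $X_0$, extended so as to
be constant along the trajectories of $\nabla f$. Thus $\nabla z_j\perp\nabla f$.

The following lemma is proved by a familiar argument of Milnor [Mi2, \S3].

\begin{lemma}
If $x\ne0$ is close to $0$ and $x=\lambda\nabla f(x)$, then $\lambda f(x)>0$.
\end{lemma}
\begin{proof}
The points $x\neq0$ where this fails form a semi-analytic set, defined by
$x\wedge\nabla f=0$ and $f\,\langle x,\nabla f\rangle\le0$. If $0$ were in its
closure, the curve selection lemma [Lo] would give an analytic arc $\gamma$ with
$\gamma(0)=0$ and $\gamma(t)$ in this set for $t>0$. For small $t>0$ we have
$\gamma=\lambda(t)\nabla f(\gamma)$ with $\lambda$ of constant sign, and
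$\lambda\,(f\circ\gamma)'=\langle\gamma,\gamma'\rangle>0$. As $f(\gamma(0))=0$, it
follows that $\lambda f(\gamma)>0$, a contradiction.
\end{proof}

On $B\setminus\{0\}$, decompose the field $V$ dual to $\Omega$ as
$$V=\lambda\nabla f+T,\qquad T\perp\nabla f,\qquad
\lambda=\frac{h}{|\nabla f|^2},\qquad h=\langle V,\nabla f\rangle.$$
The zeros of $\Omega$ on $X_0\setminus\{0\}$ are the points where $f=0$ and $T=0$.
For $s\in\{0,1,-1\}$, we change the normal component of $V$ and define
$$N_s=u_s\nabla f+T,\qquad\hbox{where } u_0=f \hbox{ and }
u_{\pm1}=m_{\pm1}(f,\lambda).$$
The next result does not require Condition $(P')$.

\begin{proposition}
If $\Omega$ has an isolated zero at $0$ on $X_s$, then $N_s$ has an isolated zero
at $0$ and $\Rad(\Omega,0,X_s)=\deg N_s$.
\end{proposition}
\begin{proof}
At a zero of $N_s$ we have $T=0$ and $u_s=0$. By \eqref{zero}, either $f=0$, or
$sf>0$ and $V=0$. So this point is a zero of $\Omega$ on $X_s$. The same is true of
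the field $\tilde N_s=\tilde u_s\nabla f+\tilde T$ built from
$\tilde V=\tilde\lambda\nabla f+\tilde T$, and $\tilde N_s=N_s$ on $S$. We check
the other two hypotheses of Lemma 3.2.

Let $Q$ be as in (c). If $f(Q)=0$, then $\tilde V=f\nabla f+\sum b_j\nabla z_j$
near $Q$, so $\tilde\lambda=f$ there. Otherwise $sf(Q)>0=\tilde\lambda(Q)$. In both
cases $\tilde u_s=\tilde\lambda$ near $Q$, that is, $\tilde N_s=\tilde V$.

Near $0$ we have $\tilde V(x)=x$. The fields $\tilde N_s$ and $\tilde V$ have the
same component $\tilde T$ orthogonal to $\nabla f$, so they can point in opposite
directions only where $\tilde T=0$. At such a point $f$ and $\tilde\lambda$ have the
same sign by Lemma 6.1. Then $\tilde u_s$ has this sign too, and $\tilde N_s(x)$ is
a positive multiple of $x$.
\end{proof}

It remains to write $N_s$ in a frame. We begin with a frame adapted to $\nabla f$.

\begin{theorem}[{[Du, Theorems 7.2 and 7.6]}]
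Let $\nabla f$ satisfy Condition $(P')$, with fields $V_2,\ldots,V_n$. Put
$$G=\big(\langle V,V_2\rangle,\ldots,\langle V,V_n\rangle\big),\qquad W=(f,G),
\qquad Y=(fh,G).$$
If $W$ has an isolated zero at $0$, then
$$\Rad(\Omega,0,X_0)=\deg\nabla f+\deg W.$$
If $Y$ has an isolated zero at $0$, then so do $V$ and $W$, and for $s=\pm1$,
$$\Rad(\Omega,0,X_s)=\frac12\big[\deg V+\deg W+\deg\nabla f+s\deg Y\big].$$
\end{theorem}
\begin{proof}
On $B\setminus\{0\}$, $G$ and $T$ have the same zeros. So the zeros of $W$ are the
zeros of $\Omega$ on $X_0$, and the zeros of $Y$ are those of $W$ together with
those of $V$. Proposition 6.2 therefore applies in each case. In the frame of
$U=\nabla f$ we have $EN_s=(u_s|\nabla f|^2,G)$ and $EV=(\lambda|\nabla f|^2,G)$.
By Theorem 5.1,
$$\deg N_s=\deg\nabla f+\deg(u_s,G).$$
For $s=0$ this is the first formula. For $s=\pm1$, Lemma 2.2 gives
$$\deg(u_s,G)=\frac12\big[\deg W+\deg(\lambda,G)+s\deg Y\big],$$
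and $\deg(\lambda,G)=\deg V-\deg\nabla f$, again by Theorem 5.1.
\end{proof}

We now use a frame adapted to $V$.

\begin{theorem}[{[Du, Theorems 7.10 and 7.14]}]
Let $V$ have an isolated zero at $0$ and satisfy Condition $(P')$, with fields
$V_2,\ldots,V_n$. Put
$$G=\big(\langle\nabla f,V_2\rangle,\ldots,\langle\nabla f,V_n\rangle\big),\qquad
W=(f,G),\qquad Y=(fh,G).$$
If $Y$ has an isolated zero at $0$, then so do $W$ and $(h,G)$, and the following
formulas hold, where $s=\pm1$. For $n$ even,
\begin{align*}
\Rad(\Omega,0,X_0)&=\deg\nabla f-\deg W,\\
\Rad(\Omega,0,X_s)&=\tfrac12\big[\deg V-\deg W+\deg\nabla f-s\deg Y\big].
\end{align*}
For $n$ odd,
\begin{align*}
\Rad(\Omega,0,X_0)&=\deg Y,\\
\Rad(\Omega,0,X_s)&=\tfrac12\big[\deg Y+s\deg W-s\deg\nabla f\big].
\end{align*}
\end{theorem}
\begin{proof}
The first assertion is immediate. On $B\setminus\{0\}$, $G$ vanishes exactly where
$V$ and $\nabla f$ are proportional, and $f\ne0$ at these points. So $\Omega$ has
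an isolated zero on each of $X_0$, $X_1$ and $X_{-1}$.

Let $\mu=h/|V|^2$ and write $c^+=\max(c,0)$. We compare the fields
$$N_1=V-(\lambda-f)^+\,\nabla f\qquad\hbox{and}\qquad N'=(f+\mu)^+\,V-\nabla f.$$
For $t\in[0,1]$, the field $(1-t)N_1+tN'$ has the form $pV-q\nabla f$ with
$p\ge1-t$ and $q\ge t$. It can therefore vanish only where $V$ is a positive
multiple of $\nabla f$. At such a point $\lambda>0$, $\mu>0$ and $f\ne0$, and both
$$N_1=\min(f,\lambda)\,\nabla f\qquad\hbox{and}\qquad N'=\max(f,-\mu)\,V$$
are positive multiples of $f\nabla f$. So the homotopy never vanishes on $S$, and
$\deg N_1=\deg N'$.

In the frame of $U=V$ we have $EN'=(\max(f,-\mu)|V|^2,-G)$ and $E\nabla f=(h,G)$.
Proposition 6.2, Theorem 5.1 and Lemma 2.2 give
\begin{align*}
\Rad(\Omega,0,X_1)&=\deg V+(-1)^{n-1}\deg\big(\max(f,-\mu),G\big)\\
&=\deg V+\frac{(-1)^{n-1}}{2}\big[\deg W-\deg(h,G)+\deg Y\big].
\end{align*}
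By Theorem 5.1, $\deg(h,G)=\deg\nabla f-\deg V$, and $\deg V=0$ if $n$ is odd. This
proves the formulas for $s=1$. Replacing $f$ by $-f$ multiplies $\deg\nabla f$ and
$\deg W$ by $(-1)^n$ and $\deg Y$ by $(-1)^{n-1}$, which gives the case $s=-1$.

Finally, choose $\tilde\Omega$ for the whole of $\R^n$, stratified by $\{0\}$ and
the sign of $f$. It serves for $X_0$, $X_1$ and $X_{-1}$ at once, and
$\Rad(\Omega,0,\R^n)=\deg V$ by Lemma 3.2 with $\tilde N=\tilde V$. Adding up the
terms of Definition 3.1, we get
$$\Rad(\Omega,0,X_1)+\Rad(\Omega,0,X_{-1})=\Rad(\Omega,0,X_0)+\deg V,$$
and the formulas for $X_0$ follow.
\end{proof}

\begin{remark}
For $n$ even and $s=-1$, Theorem 7.14 of [Du] is printed with $-\deg\nabla f$ in
place of $+\deg\nabla f$. This is a misprint, and the proof given there also leads
to the plus sign. As a check, take $f=x_1^2+x_2^2$ and $\Omega=df$. Then
$X_{-1}=\{0\}$, so the radial index is $1$, while $\deg V=\deg\nabla f=1$ and
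$\deg W=\deg Y=0$.
\end{remark}

\section{Semi-analytic curves}

Let $F=(f_1,\ldots,f_{n-1}):(\R^n,0)\to(\R^{n-1},0)$ be analytic, of rank $n-1$ at
the points of $F^{-1}(0)\setminus\{0\}$ near $0$. Let
$g_1,\ldots,g_k:(\R^n,0)\to(\R,0)$ be analytic, with $k\ge0$. For
$\epsilon\in\{0,1\}^k$, put
$$\mathcal C(\epsilon)=F^{-1}(0)\cap
\{(-1)^{\epsilon_1}g_1\ge0,\ldots,(-1)^{\epsilon_k}g_k\ge0\}.$$
For a $1$-form $\omega$ with dual field $v$, let
$M(\omega)=\det(v,\nabla f_1,\ldots,\nabla f_{n-1})$. For $\alpha\in\{0,1\}^k$,
write $g^\alpha=g_1^{\alpha_1}\cdots g_k^{\alpha_k}$ and define
$$W(\alpha)=\big(g^\alpha M(\Omega),F\big),\qquad
V(\alpha)=\begin{cases}\big(M(dg^\alpha),F\big)&\hbox{if }\alpha\ne0,\\
\big(M(d|x|^2),F\big)&\hbox{if }\alpha=0.\end{cases}$$
The cases $k=1$ and $k=0$ of the next theorem are Theorem 8.5 and Corollary 8.6 of
[Du].

\begin{theorem}[{[Du, Theorem 8.7]}]
If $(g_1\cdots g_kM(\Omega),F)$ has an isolated zero at $0$, then so do all the
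fields $W(\alpha)$ and $V(\alpha)$, and for every $\epsilon\in\{0,1\}^k$,
$$\Rad(\Omega,0,\mathcal C(\epsilon))=1+\frac1{2^k}\sum_{\alpha\in\{0,1\}^k}
(-1)^{\sum\epsilon_j\alpha_j}\big[\deg W(\alpha)-\deg V(\alpha)\big].$$
\end{theorem}
\begin{proof}
For $r$ small, $F^{-1}(0)\cap B\setminus\{0\}$ is a finite union of half-branches.
Each is the image of an analytic arc starting at $0$, is transverse to the spheres
centered at $0$, and ends at a point $p$ of $Z=F^{-1}(0)\cap S$. Let $\tau$ be the
unit tangent vector pointing away from $0$.

Along a half-branch, $M(\omega)$ is linear in $\omega$ and vanishes on the $df_i$,
so it is a non-zero multiple of $\omega(\tau)$. Taking $\omega=d|x|^2$ shows that
at $p$ the factor has the sign $\sigma(p)$ of Lemma 2.1, with $G=F$. By hypothesis,
$\Omega(\tau)$ and the $g_j$ do not vanish on the half-branches. For $\alpha\ne0$,
the function $g^\alpha$ is analytic along each arc and vanishes only at $0$, so
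$dg^\alpha(\tau)$ has the sign of $g^\alpha$ near $0$. Thus all the fields have
isolated zeros, and Lemma 2.1 gives, for every $\alpha$,
$$\deg W(\alpha)=\frac12\sum_{p\in Z}\sign g^\alpha(p)\,\sign\Omega(\tau_p),\qquad
\deg V(\alpha)=\frac12\sum_{p\in Z}\sign g^\alpha(p).$$
Let $Z^-$ be the set of $p\in Z$ with $\Omega(\tau_p)<0$. The right-hand side of
the formula to be proved is then
$$1-\sum_{p\in Z^-}\prod_{j=1}^k\frac{1+(-1)^{\epsilon_j}\sign g_j(p)}{2}
=1-\#\big(Z^-\cap\mathcal C(\epsilon)\big).$$

On the other hand, stratify $\mathcal C(\epsilon)$ by $\{0\}$ and its half-branches,
with $y=F$. On each half-branch, $\tilde\Omega(\tau)$ is positive near $0$ and
equals $\Omega(\tau_p)$ at $p$. The indices of its zeros therefore add up to $-1$
if $p\in Z^-$, and to $0$ otherwise. By Definition 3.1, the radial index is also
$1-\#(Z^-\cap\mathcal C(\epsilon))$, as observed in [Du, Lemma 8.1].
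\end{proof}

\end{document}
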